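\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\title{Majority dynamics with multiple states on random graphs of subpolynomial degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\win}{\mathrm{win}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\maketitle

\begin{abstract}
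We consider majority dynamics with $k\geq 2$ states on the binomial random graph $G(n,p)$, started from a random configuration. We show that if $np\geq n^{100\log k/\log\log n}$, then with high probability the state that is most popular initially takes over the whole graph. For two states it suffices that $np\geq\exp((\log n)^{0.99})$. Almost all vertices agree after about $\log n/\log(np)$ rounds, which is sharp, and all of them agree after about twice as many. Unanimity was previously known for $np\gg n^{2/3}$ when $k\geq3$, and for $np\geq n^{\alpha}$ with $\alpha>0$ fixed when $k=2$.
\end{abstract}

\section{Majority dynamics with several states}

Let $G=(V,E)$ be a graph and let $k\geq2$. A \emph{configuration} gives each vertex a \emph{state} in $[k]=\{1,\ldots,k\}$. Starting from a configuration $S_0$, synchronous \emph{majority dynamics} produces configurations $S_1,S_2,\ldots$ as follows. In round $t+1$, every vertex takes a state that is most frequent among its neighbours in $S_t$. Two rules for ties are in use. Under the first, the vertex picks one of the most frequent states uniformly at random. Under the second, it keeps its state if this is among the most frequent, and otherwise picks at random. Our results hold for both.

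Mossel, Neeman and Tamuz~\cite{MNT} showed that on a good expander a sufficiently large initial lead turns into unanimity. When the initial states are uniformly random, the lead is only of order $\sqrt n$, and expansion alone says little. Benjamini et al.~\cite{BCOTT} studied this case on $G(n,p)$ with two states. They conjectured that almost all vertices come to agree whenever $np\to\infty$, and they obtained unanimity with probability at least $0.4$ for $np\geq Cn^{1/2}$. Fountoulakis, Kang and Makai~\cite{FKM} brought this probability close to $1$. The density was then lowered to $np\geq Cn^{2/5}\log n$ by Chakraborti et al.~\cite{CKLT}, to $np\gg n^{1/3}\log^{2/3}n$ by Kim and Tran~\cite{KT}, and to $np\geq Cn^{1/3}$ by Jaffe~\cite{Jaffe}.

Recently, Goel and Sah~\cite{GS} proved the conjecture for $np\geq n^\alpha$, for every fixed $\alpha>0$. They follow the process for an arbitrary but bounded number of rounds, exposing the number of neighbours that each vertex has with each possible history. They leave open the case of degrees that grow more slowly than every power of $n$.

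Much less is known for $k\geq3$, where the process is no longer monotone. Chellig and Fountoulakis~\cite{CF} proved that unanimity is reached in three rounds if $np\gg n^{2/3}$ and $\limsup p<1$. To our knowledge, this is the best bound so far.

\subsection{Results}

Fix a probability vector $\boldsymbol\lambda=(\lambda_1,\ldots,\lambda_k)$ with positive entries. Each vertex of $G(n,p)$ starts in state $i$ with probability $\lambda_i$, independently of the other vertices and of the graph. Let $\Mcal_0$ be the set of states that maximise $\lambda_i$, and let $q=|\Mcal_0|$.

\begin{theorem}\label{thm:main}
Fix $k\geq2$, $\boldsymbol\lambda$ and $\eps>0$. Suppose that
\[
np\geq n^{100\log k/\log\log n},\qquad\text{or that}\quad q\leq2\ \text{ and }\ np\geq\exp\big((\log n)^{0.99}\big).
\]
Put $\tau=\log n/\log(np)$. With probability $1-o(1)$, the configuration $S_0$ has a unique most popular state $i^*$, and the following hold.
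\begin{enumerate}[(i)]
\item For $1\leq t\leq\tau-\eps$, each state in $\Mcal_0$ is held by $(1/q+o(1))n$ vertices in $S_t$.
\item For $t\geq\tau+\eps$, all but $o(n)$ vertices have state $i^*$ in $S_t$.
\item For $t\geq2\tau+\eps$, all vertices have state $i^*$ in $S_t$.
\end{enumerate}
\end{theorem}

For $k\geq3$, this replaces the degree $n^{2/3}$ of~\cite{CF} by $n^{o(1)}$. The proof also recovers the three rounds of~\cite{CF}; see Remark~\ref{rem:three}. For $k=2$, it extends the theorem of Goel and Sah to subpolynomial degrees, where the number of rounds is unbounded. We do not settle the conjecture of~\cite{BCOTT}: polylogarithmic degrees remain out of reach. The constants $100$ and $0.99$ have not been optimised.

\subsection{Outline of the proof and organisation of the paper}

Write $d=np$. The lead should grow by a factor of about $\sqrt d$ per round, because about $n/\sqrt d$ vertices face a tie in each round. The main difficulty is to show that ties do not become much rarer than this as the rounds go by.

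\begin{enumerate}
\item In Section~\ref{sec:first} we discard the states outside $\Mcal_0$, as in~\cite{CF}, and analyse the first round.
\item In Section~\ref{sec:tree} we run the process on a Poisson tree. We use the dynamic cavity recursion and a normal approximation, both of which Kanoria and Montanari~\cite{KM} developed for two states on regular trees.
\item Section~\ref{sec:ties} contains the key estimate, a lower bound on the probability of a tie in every round that we need. Each history of the root corresponds to a cone in a Gaussian space. We find a cone whose apex is near the origin and whose last facet is large.
\item In Section~\ref{sec:growth} we deduce that the lead grows on the tree. An exchange argument takes the place of monotonicity.
\item In Section~\ref{sec:graph} we pass to $G(n,p)$. The exposure of histories, and the comparison with a symmetric ideal process, follow the plan of Goel and Sah~\cite{GS}. In place of their asymptotic enumeration we use an exact likelihood ratio for a multigraph, in the spirit of Bordenave and Caputo~\cite{BC}.
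\item Once the lead is well above $n/\sqrt d$, an expansion argument of the kind used in~\cite{MNT,CKLT} finishes the proof (Section~\ref{sec:end}).
\end{enumerate}

\subsection{Notation and some standard bounds}

We write a.a.s.\ for ``with probability $1-o(1)$''. We denote by $\Po(x)$ the Poisson distribution with mean $x$, and by $\Po(x;m)$ its mass at $m$. The standard basis of $\mathbb R^q$ is $e_1,\ldots,e_q$, their sum is $\one$, and $e_0=0$. The orthogonal projection onto $\one^\perp$ is $\Pi$, and $\win(Y)$ is the index of the largest coordinate of $Y\in\mathbb R^q$.

Let $\kl(x,y)=x\log(x/y)-x+y$. Then $(\sqrt x-\sqrt y)^2\leq\kl(x,y)\leq(x-y)^2/y$, and
\begin{equation}\label{eq:stirling}
-\log\Po(y;m)\leq\kl(m,y)+1+\log(m+1).
\end{equation}
If $Y$ is a sum of $n$ independent random variables with values in $[0,h]$, the Chernoff--Hoeffding bounds (see~\cite[Chapter 2]{JLR}) give
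\begin{equation}\label{eq:chernoff}
\Pp\big(\kl(Y,\E Y)\geq hx\big)\leq2e^{-x},\qquad \Pp\big(|Y-\E Y|\geq h\sqrt{nx}\big)\leq2e^{-2x}.
\end{equation}
If $h=1$ and $x\geq7\,\E Y$, then also $\Pp(Y\geq x)\leq e^{-x}$. Besides classical tools (the Efron--Stein and Harris inequalities, and the theorems of Strassen and Sperner), we use the following two results.

\begin{theorem}[Bentkus~\cite{Bentkus}]\label{thm:bentkus}
Let $Y_1,\ldots,Y_N$ be i.i.d.\ in $\mathbb R^D$ with mean zero and identity covariance, and let $Z$ be standard normal in $\mathbb R^D$. For every convex set $K$,
\[
\big|\Pp\big(N^{-1/2}\textstyle\sum_iY_i\in K\big)-\Pp(Z\in K)\big|\leq400D^{1/4}N^{-1/2}\,\E\|Y_1\|^3 .
\]
\end{theorem}

\begin{theorem}[{Lei and Rinaldo~\cite[Theorem 5.2]{LR}}]\label{thm:spectral}
If $np\geq\log n$, then a.a.s.\ the adjacency matrix $A$ of $G(n,p)$ satisfies $\|A-\E A\|=O(\sqrt{np})$ in operator norm.
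\end{theorem}

\section{The initial configuration and the first round}\label{sec:first}

\subsection{Some reductions}

We realise the tie rules as follows. The \emph{score} of state $i$ at a vertex $v$ at time $t$ is
\[
|\{u\sim v:S_t(u)=i\}|+U_{v,t}(i)+\tfrac\iota2\,1[S_t(v)=i].
\]
The \emph{tie-breakers} $U_{v,t}(i)$ are independent and uniform on $[0,1/4]$, and $\iota$ equals $0$ for the first rule and $1$ for the second. Then $S_{t+1}(v)$ is the state of highest score.

Let $n_i(t)$ be the number of vertices in state $i$ in $S_t$. By the central limit theorem, the following holds for large $n$, with probability as close to $1$ as we wish, if the constant $\gamma>0$ is small enough. We have $|n_i(0)-\lambda_in|\leq\sqrt n/\gamma$ for all $i$, and the numbers $n_i(0)$ with $i\in\Mcal_0$ differ pairwise by at least $\gamma\sqrt n$. It therefore suffices to fix $\gamma$ and such a configuration $S_0$. We label the states so that $\Mcal_0=[q]$ and $i^*=1$. Implicit constants may depend on $\gamma$, $\eps$ and $\boldsymbol\lambda$.

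Since $d=np\gg\log n$, a.a.s.\ every vertex has more neighbours in state $1$ than in any state outside $[q]$. These states then vanish in the first round and never return. This proves the theorem for $q=1$, so let $q\geq2$. We merge the states outside $[q]$ into a \emph{blank} state $0$, which casts no vote and is never adopted. A.a.s.\ this does not affect $S_t$ for $t\geq1$.

A vertex is \emph{$x$-close at time $t$} if, for some two states in $[q]$, its numbers of neighbours in these states differ by at most $x$. One extra vote cannot change the decision of a vertex that is not $1$-close.

We set
\[
\delta=\min\{\eps/5,1/100\},\quad T=\lceil\tau-1+2\delta\rceil,\quad m_t=\frac{d^{t/2}}{\sqrt n},\quad Q=(\log d)^{1/64},\quad\rho=\exp(-Q^{61}).
\]
Thus $m_t$ is the expected order of the relative lead at time $t$, and
\begin{equation}\label{eq:m}
m_{T-1}\leq d^{-1/2+\delta}\leq m_T\leq d^{\delta}.
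\end{equation}
Both hypotheses of Theorem~\ref{thm:main} give $Q\geq(\log n)^{0.015}$ and $\tau\leq(\log n)^{0.01}$. The first also gives $k^\tau\leq(\log n)^{0.01}$. Hence
\begin{equation}\label{eq:Q}
T=o(Q),\qquad\text{and}\qquad q^T=o(Q)\ \text{ if }q\geq3.
\end{equation}
From now on, $d^{o(1)}$ stands for a factor $\exp(O(Q^{63}))$, uniformly in $t\leq T$. In particular, $\log n$, $q^{T^2}$ and $\rho^{\pm T}$ are of this form.

\subsection{The configuration after the first round}

\begin{lemma}\label{lem:exchange}
Let $Y\in\mathbb R^q$ be an exchangeable random vector such that $Y(1)-Y(2)$ has no atoms. Let $\sigma\in\mathbb R^q$ satisfy $\sigma(1)=\max_i\sigma(i)$. For $j\neq1$,
\[
\Pp(\win(Y+\sigma)=1)-\Pp(\win(Y+\sigma)=j)\geq\Pp\big(\win(Y)=1,\ Y(1)-Y(j)<\sigma(1)-\sigma(j)\big).
\]
\end{lemma}
\begin{proof}
Let $\sigma'$ be $\sigma$ with the coordinates $1$ and $j$ exchanged. The subtracted term equals $\Pp(\win(Y+\sigma')=1)$, and $\win(Y+\sigma')=1$ implies $\win(Y+\sigma)=1$. On the event on the right, we have $\win(Y+\sigma)=1$ but $\win(Y+\sigma')\neq1$.
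\end{proof}

\begin{lemma}\label{lem:first}
If $p=o(1)$, then a.a.s.\ $n_i(1)=(1/q+o(1))n$ for all $i\in[q]$. If $T=1$, then a.a.s.\ $n_1(1)-n_j(1)=\Omega(n\sqrt p)$ for all $j\neq1$.
\end{lemma}
\begin{proof}
Resampling the indicator of an edge $uv$ changes it with probability $2p(1-p)$. This affects $S_1(v)$ only if $v$ is $1$-close without that edge, which has probability $O((d(1-p))^{-1/2})$. By the Efron--Stein inequality, $n_i(1)$ has variance $O(n\sqrt d)=o(n^2p)$. So it suffices to estimate $\Pp(S_1(v)=i)$ for each $v$.

If $1-p$ is below a small enough constant, Chebyshev's inequality gives $\Pp(S_1(v)=1)\geq2/3$. Otherwise, we replace the $q$ independent binomial counts at $v$, one at a time, by normal variables with a common variance and with means $n_i(0)p$. The event $S_1(v)=i$ is monotone in each count. So by the Berry--Esseen theorem the total error, including the effect of the tie rule, is $O(d^{-1/2})$.

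In units of the standard deviation, the means differ by $O(\sqrt p)$, and the first exceeds the others by $\Omega(\sqrt p)$. This gives the first assertion. By Lemma~\ref{lem:exchange} it also gives the second, since $T=1$ implies $dp\geq d^{2\delta}$, and so $\sqrt p\gg d^{-1/2}$.
\end{proof}

\section{The process on a random tree}\label{sec:tree}

In Sections~\ref{sec:tree}--\ref{sec:graph} and in the appendix we assume that $T\geq2$, so that $dp\leq d^{2\delta}$. Put $p'=-\log(1-p)$. It is convenient to redefine $d$ as $np'$ there, and $m_t$ accordingly. Since $Tp=o(1)$, the inequalities~\eqref{eq:m} and $dp\leq d^{2\delta}$ remain true up to a factor $1+o(1)$.

\subsection{The cavity recursion}

Let $\Hcal_0$ be the set of initial states, that is, $[q]$ together with $0$ if blanks occur. Let $\hat\pi$ be the empirical distribution of $S_0$, and put $\beta=1-\hat\pi(0)$. Define the symmetric distribution $\pi$ by $\pi(0)=\hat\pi(0)$ and $\pi(i)=\beta/q$ for $i\in[q]$. All masses of $\pi$ on $\Hcal_0$ are $\Omega(1)$, and $\|\hat\pi-\pi\|_1=O(m_0)$.

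A \emph{history} up to time $t$ is an element $a=(a_0,\ldots,a_t)$ of $\Hcal_t=\Hcal_0\times[q]^t$. We write $ai$ for $a$ followed by $i$, and we put $\vec a=(e_{a_0},\ldots,e_{a_t})\in(\mathbb Z^q)^{t+1}$. For $h=(h_0,h_1,\ldots)$ with $h_s\in\mathbb Z^q$, let $F_a(h)$ be the probability, over the tie-breakers $U_s$, that
\[
\win\big(h_s+U_s+\tfrac\iota2e_{a_s}\big)=a_{s+1}\quad\text{for all }s<t.
\]
For a finitely supported measure $\mu$ on $(\mathbb Z^q)^{t+1}$, the symbols $\Pp_\mu$ and $\E_\mu$ refer to $H=\sum_yN(y)y$, where the $N(y)\sim\Po(d\mu(y))$ are independent. We identify a history $b$ with $\vec b$.

Run the dynamics on a Galton--Watson tree with offspring distribution $\Po(d)$ and independent initial states of law $\pi$. Let $X_s$ be the state of the root at time $s$, and let $H_s(i)$ be the number of its children in state $i$. Let $\nu_t$ be the law of $X=(X_0,\ldots,X_t)$. Let $\nu_t^\omega$ be its law when the root has one extra neighbour that is forced to follow the history $\omega$. This law depends only on $\omega_0,\ldots,\omega_{t-1}$.

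Suppose that the root is forced to follow $a\in\Hcal_t\cup\Hcal_{t+1}$. Then its children have independent histories of law $\nu_t^a$. By induction on time, the unforced root follows $a$ exactly when it starts at $a_0$ and its updates, computed from these histories, agree with $a$. In that case the children behave identically in the two processes. So if $N(b)$ counts the children with history $b\in\Hcal_t$, then
\begin{equation}\label{eq:joint}
\Pp\big(\text{the root follows }a,\ N(b)=n_b\text{ for all }b\big)=\pi(a_0)F_a\Big(\sum_bn_b\vec b\Big)\prod_b\Po\big(d\nu_t^a(b);n_b\big).
\end{equation}
The same argument gives $\nu_0^\omega=\pi$ and
\begin{equation}\label{eq:rec}
\nu_{t+1}^\omega(a)=\pi(a_0)\,\E_{\nu_t^a}F_a(H+\vec\omega),
\end{equation}
where $\vec\omega$ is omitted if there is no extra neighbour. By induction these probabilities are all positive: give the root many children with history $(a_1,\ldots,a_{t+1})$.

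A variable $N\sim\Po(x)$ satisfies $\E[Nf(N)]=x\,\E f(N+1)$. Hence, for $a,b\in\Hcal_t$,
\begin{equation}\label{eq:mecke}
\E\big[N(b)1[X=a]\big]=d\,\nu_t^a(b)\nu_t^b(a).
\end{equation}
In particular, $\sum_{a,b}\nu_t^a(b)\nu_t^b(a)=1$. These identities also hold for the tree with initial law $\hat\pi$, whose laws we denote by $\hat\nu_t$ and $\hat\nu_t^\omega$. Until Section~\ref{sec:growth} we use only $\pi$.

\subsection{An upper bound on the probability of a tie}

The next lemma is the only reason why the case $q=2$ allows a wider range of $p$.

\begin{lemma}\label{lem:upper}
For $t\leq T$, $x\geq1$, distinct $i,j\in[q]$ and every $\omega$,
\[
\Pp\big(|H_t(i)-H_t(j)|\leq x\big)\leq Qx/\sqrt d\qquad\text{and}\qquad\|\nu_t^\omega-\nu_t\|_1=O(Q^2/\sqrt d).
\]
\end{lemma}
\begin{proof}
We use induction on $t$. An extra neighbour has no effect until the root is $1$-close. So the second bound at time $t$ follows from the first bound at earlier times.

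Consequently, under each $\Pp_{\nu_t^a}$, the counts $H_t(i)$ and $H_t(j)$ are independent Poisson variables with means $\Omega(d)$. Summing over $a\in\Hcal_t$ in~\eqref{eq:joint} gives
\begin{equation}\label{eq:crude}
\Pp\big(|H_t(i)-H_t(j)|\leq x\big)=O\big(q^tx/\sqrt d\big).
\end{equation}
By~\eqref{eq:Q}, this suffices if $q\geq3$ or $t=0$.

For $q=2$ and $t\geq1$ we adapt Erd\H os's solution of the Littlewood--Offord problem~\cite{Erdos}. Order the states as $2<0<1$. The process is then increasing in its \emph{data}, namely the initial states and the differences $U(1)-U(2)$.

Fix the shape of the subtree of a child $u$, and run this subtree on its own. The event that $u$ has state $1$ at time $t$ is increasing and has probability $1/2$. By Harris's inequality and Strassen's theorem, there is a pair of data $\zeta^-\leq\zeta^+$, where $\zeta^+$ is conditioned on this event and $\zeta^-$ on its complement. We generate the data of the subtree by choosing one of the two with a fair coin.

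Call $u$ \emph{good} if, with either choice, it is not $1$-close before time $t$ in its own subtree. By induction this has probability $1-o(1)$. So the number $M$ of good children is Poisson with mean at least $d/2$. Up to time $t$, a good child is unaffected by the root.

Condition on everything except the coins of the good children. Raising one coin changes the state of that child at time $t$ from $2$ to $1$, and lowers no other state. So $H_t(1)-H_t(2)$ is strictly increasing in the coins. By Sperner's theorem it takes any given value with probability at most $(M+1)^{-1/2}$. Finally, $\E(M+1)^{-1/2}\leq\sqrt{2/d}$.
\end{proof}

\subsection{Smoothness and a normal approximation}

Regard $\xi_s=\sqrt{q/(q-1)}\,\Pi e_{X_s}$ as a vector in the Hilbert space $L^2(\Pp;\mathbb R^q)$. The symmetry between the states gives
\begin{equation}\label{eq:cov}
\E\big[(\Pi e_{X_s})(\Pi e_{X_r})^{\mathsf T}\big]=q^{-1}\ip{\xi_s}{\xi_r}\,\Pi .
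\end{equation}
We have $\|\xi_0\|^2=\beta$ and $\|\xi_s\|=1$ for $s\geq1$. Also, $\|\xi_s-\xi_r\|^2$ lies between $\Pp(X_s\neq X_r)$ and $4\Pp(X_s\neq X_r)$. We need three further facts:
\begin{equation}\label{eq:geom}
\ip{\xi_s}{\xi_r}\geq-\tfrac12,\qquad\mathrm{dist}(\xi_s,\mathbb R\xi_r)=\Omega(\|\xi_s-\xi_r\|),\qquad\ip{\xi_t-\xi_s}{\xi_t-\xi_r}\geq0\quad(t\geq1).
\end{equation}
The first holds pointwise if $q\geq3$. If $q=2$, Harris's inequality, applied given the tree, shows that the inner product is non-negative. For unit vectors, the second follows from the first. If blanks occur, then $\beta$ is bounded away from $0$ and $1$, and $|\ip{\xi_0}{\xi_s}|\leq\beta$ for $s\geq1$, which covers the remaining case. The third holds pointwise. It is the familiar fact that the vertices of a cube span no obtuse angle.

For $\alpha\in\mathbb R^{t+1}$, put $\xi_\alpha=\sum_s\alpha_s\xi_s$, and define the linear form $\phi_\alpha(h)=\sum_s\alpha_s(h_s(1)-h_s(2))$. By~\eqref{eq:cov} we have $\E\phi_\alpha(\vec X)^2\leq\|\xi_\alpha\|^2$. Hence
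\begin{equation}\label{eq:phi}
|\phi_\alpha(\vec a)|\leq\nu_t(a)^{-1/2}\|\xi_\alpha\|\qquad(a\in\Hcal_t).
\end{equation}

We will prove the following non-degeneracy property by induction. It is vacuous for $t=0$.
\begin{quote}
$(\mathrm N_t)$\quad For all $1\leq s\leq t$ and distinct $i,j\in[q]$, there is $a\in\Hcal_{s-1}$ such that $\nu_s(ai)\geq\rho^2$ and $\nu_s(aj)\geq\rho^2$.
\end{quote}
Write $[x]_s$ for the element of $(\mathbb Z^q)^{t+1}$ that equals $x$ at time $s$ and $0$ at other times. A vector is \emph{short} if it is a sum of $O(1)$ vectors of the form $\pm\vec b$ with $b\in\Hcal_t$, or $[e_i-e_j]_s$ with $i,j\in[q]$.

\begin{lemma}\label{lem:smooth}
Assume $(\mathrm N_t)$, where $t\leq T$. Then $\|\alpha\|_1\leq\rho^{-2}\|\xi_\alpha\|$ for all $\alpha$.

Moreover, suppose that $\mu(b)\geq\nu_t(b)-d^{-1/4}$ for all $b\in\Hcal_t$, and that $F$ takes values in $[0,1]$. Then $\psi(y)=\E_\mu[F(H+y)-F(H)]$ satisfies, for all short $y,y'$,
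\[
|\psi(y)|\leq\rho^{-2}/\sqrt d,\qquad|\psi(y+y')-\psi(y)-\psi(y')|\leq\rho^{-4}/d.
\]
\end{lemma}
\begin{proof}
Call $b\in\Hcal_t$ \emph{heavy} if $\nu_t(b)\geq\rho^2q^{-T}$. Let $i,j$ be distinct possible states at time $s$. Take the likeliest continuations of the two histories in $(\mathrm N_t)$, or of $i$ and $j$ if $s=0$. These are heavy histories $b,b'$ with
\[
[e_i-e_j]_s=\vec b-\vec b'-\sum_{r>s}[e_{b_r}-e_{b'_r}]_r.
\]
By downward induction on $s$, the vector $[e_i-e_j]_s$ is a signed sum of at most $2^{t-s+1}$ heavy vectors. Since $\phi_\alpha([e_1-e_2]_s)=2\alpha_s$, the first assertion follows from~\eqref{eq:phi}. It also follows that each short vector is a signed sum of $O(2^T)$ heavy vectors.

The law of $N\sim\Po(x)$ and its unit translate are at $\ell^1$-distance $\E|1-N/x|\leq x^{-1/2}$. Write $H=H'+H''$, where the summands are independent and have law $\Pp_{\mu/2}$. Translation by a short vector moves the law of $H'$ by at most $O(2^Tq^{T/2}\rho^{-1}/\sqrt d)\leq\rho^{-2}/\sqrt d$ in $\ell^1$. This gives the bound on $\psi(y)$. For the last bound, apply the difference in direction $y$ to the law of $H'$, and the difference in direction $y'$ to that of $H''$.
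\end{proof}

Assume $(\mathrm N_t)$. Then $\xi_0,\ldots,\xi_t$ form a basis of a space $W$. Put $\tilde H_s=\sqrt{q/d}\,\Pi H_s$. For $z=(z_1,\ldots,z_q)\in W^q$, put $h(z)_s=\Pi(\ip{z_i}{\xi_s})_{i\in[q]}$. Define $\theta^\omega\in W^q$ by
\begin{equation}\label{eq:theta}
\ip{\theta_i^\omega}{\xi_s}=\E_{\nu_t^\omega}\tilde H_s(i)=\sqrt{qd}\sum_b(\nu_t^\omega-\nu_t)(b)\,(\Pi e_{b_s})(i)=O(Q^2),
\end{equation}
where the bound comes from Lemma~\ref{lem:upper}. For $a\in\Hcal_t\cup\Hcal_{t+1}$, let $K_a\subset W^q$ be the cone of those $z$ for which $h(z)_s$ has its unique maximum at $a_{s+1}$ for every entry $a_{s+1}$ of $a$. Let $Z$ be standard normal in $W^q$.

\begin{lemma}\label{lem:normal}
Assume $(\mathrm N_t)$, where $t\leq T$, and let $a\in\Hcal_t\cup\Hcal_{t+1}$. For every convex set $K$, the following hold up to an error of at most $d^{-1/2+o(1)}$:
\begin{align*}
\Pp_{\nu_t^a}(\tilde H\in K)&\approx\Pp\big(h(Z+\theta^a)\in K\big),\\
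\Pp(\text{the root follows }a,\ \tilde H\in K)&\approx\pi(a_0)\,\Pp\big(Z+\theta^a\in K_a,\ h(Z+\theta^a)\in K\big).
\end{align*}
\end{lemma}
\begin{proof}
By~\eqref{eq:cov}, the vector $\tilde H$ under $\Pp_{\nu_t}$ has the same covariance as $h(Z)$. On $(\one^\perp)^{t+1}$, the eigenvalues of this covariance are at least $\rho^4$, by Lemma~\ref{lem:smooth}. Replacing $\nu_t$ by $\nu_t^a$ changes its entries by at most $d^{-1/2+o(1)}$. So the corresponding normal law changes by at most $d^{-1/2+o(1)}$ in total variation.

Now write $\tilde H$ as a sum of $\lceil d\rceil$ i.i.d.\ compound Poisson vectors. After standardisation their third moments are at most $d^{o(1)}$, and Theorem~\ref{thm:bentkus} gives the first estimate.

For the second, use~\eqref{eq:joint} and condition on the tie-breakers. The tie rule displaces each of the $O(Q)$ inequalities that define $K_a$ by $O(d^{-1/2})$. Each of the linear forms involved has variance $\Omega(1)$, so this costs $O(Q/\sqrt d)$.
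\end{proof}

\section{A lower bound on the probability of a tie}\label{sec:ties}

\begin{proposition}\label{prop:ties}
For $0\leq t\leq T-1$, the property $(\mathrm N_{t+1})$ holds, and
\[
\Pp\big(X_{t+1}=1,\ H_t(1)-H_t(2)\leq d^{1/2-\delta}\big)\geq\rho\,d^{-\delta}.
\]
\end{proposition}

We argue by induction, so throughout this section we fix $t\leq T-1$ and assume $(\mathrm N_t)$. We put $\eta=Q^{-16}$. We must avoid losing a power of $\rho$ in each round. For this reason, the bounds in the next three lemmas depend on $Q$ alone.

\subsection{A typical history}

\begin{lemma}\label{lem:apex}
For $x>0$ we have $\Pp(\|\theta^X\|>x)\leq O(Q/x^2)+d^{-1/4+o(1)}$.
\end{lemma}
\begin{proof}
We drop the subscript $t$. Fix $a\in\Hcal_t$. By~\eqref{eq:joint}, the law of $(N(\omega))_\omega$ given $X=a$ has density at most $1/\nu(a)$ with respect to $\Pp_{\nu^a}$. So for every function $f$, Jensen's inequality gives
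\[
\sum_\omega f(\omega)\,\E[N(\omega)\mid X=a]\leq\log\frac1{\nu(a)}+d\sum_\omega\nu^a(\omega)\big(e^{f(\omega)}-1\big).
\]
Take $f(\omega)=\log(\nu^\omega(a)/\nu(a))$ and use~\eqref{eq:mecke}. Multiplying by $\nu(a)$ and summing over $a$, we obtain
\[
d\sum_{a,\omega}\nu^a(\omega)\,\kl\big(\nu^\omega(a),\nu(a)\big)\leq\log|\Hcal_t|=O(Q).
\]
If $\nu(\omega)\geq d^{-1/4}$, then $\nu^a(\omega)\geq\nu(\omega)/2$ by Lemma~\ref{lem:upper}. The other histories have total mass at most $d^{-1/4+o(1)}$. By Markov's inequality, it remains to show that
\[
\|\theta^\omega\|^2=O(d)\sum_a\Big(\sqrt{\nu^\omega(a)}-\sqrt{\nu(a)}\Big)^2 .
\]
Fix $i$ and $\alpha$, and let $\chi(a)=\sum_s\alpha_s(\Pi e_{a_s})(i)$. By~\eqref{eq:cov}, the second moment of $\chi$ under $\nu$ is at most $\|\xi_\alpha\|^2$. Under $\nu^\omega$ it is larger by at most $d^{-1/2+o(1)}\|\alpha\|_1^2\leq\|\xi_\alpha\|^2$. Now $\ip{\theta_i^\omega}{\xi_\alpha}=\sqrt{qd}\sum_a(\nu^\omega-\nu)(a)\chi(a)$. Factoring $\nu^\omega-\nu$ as a difference of squares and applying the Cauchy--Schwarz inequality gives the bound.
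\end{proof}

\begin{lemma}\label{lem:typical}
There is $\omega\in\Hcal_{t+1}$ with $\omega_{t+1}=1$ and $\|\theta^\omega\|\leq Q$ that has the following property. Whenever $s,r\leq t$ and $\|\xi_s-\xi_r\|\leq\eta$, we have $\omega_{s+1}=\omega_{r+1}$. If in addition $s,r<t$, then $\omega_{s+2}=\omega_{r+2}$.
\end{lemma}
\begin{proof}
We first show that for $s,r\leq t$ and $Q^{-16}\leq\kappa\leq Q^{-3}$,
\begin{equation}\label{eq:holder}
\|\xi_s-\xi_r\|\leq\kappa\quad\Longrightarrow\quad\Pp(X_{s+1}\neq X_{r+1})=O(Q\kappa^{2/3}).
\end{equation}
Put $x=\kappa^{-1/3}\geq Q$. If $\|\theta^a\|\leq x$, then Lemma~\ref{lem:normal} gives
\[
\Pp_{\nu_t^a}\big(\|\tilde H_s-\tilde H_r\|_\infty>2x\kappa\big)\leq2q\,e^{-x^2/2}+d^{-1/2+o(1)}.
\]
Sum this over the $e^{O(Q)}$ histories $a\in\Hcal_t$, using~\eqref{eq:joint}, and add the bound of Lemma~\ref{lem:apex}. It follows that $\|\tilde H_s-\tilde H_r\|_\infty\leq2x\kappa$, except with probability $O(Q/x^2)$. When this inequality holds, $X_{s+1}\neq X_{r+1}$ forces the root to be $O(x\kappa\sqrt d)$-close at time $s$. By Lemma~\ref{lem:upper}, this has probability $O(Qx\kappa)$. We have proved~\eqref{eq:holder}.

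With $\kappa=\eta$ we get $\Pp(X_{s+1}\neq X_{r+1})=O(Q^{-29/3})$, and hence $\|\xi_{s+1}-\xi_{r+1}\|\leq Q^{-4.8}$. If $s,r<t$, a second application gives $\Pp(X_{s+2}\neq X_{r+2})=O(Q^{-2.2})$. There are at most $Q^2$ pairs $(s,r)$, and $\Pp(\|\theta^X\|>Q)=o(1)$. So with probability $1-o(1)$ the history of the root has all the required properties, except possibly $\omega_{t+1}=1$. This we arrange by permuting the states.
\end{proof}

\subsection{An interior point of the cone}

Fix $\omega$ as in Lemma~\ref{lem:typical}.

\begin{lemma}\label{lem:sweep}
For each $i\in[q]$ there is $u_i\in W$ such that $\|u_i\|\leq\exp(Q^{59})$ and $\ip{u_i}{\xi_s}=1[\omega_{s+1}=i]$ for all $0\leq s\leq t$.
\end{lemma}
\begin{proof}
Join $s,r\in\{0,\ldots,t-1\}$ if $\|\xi_s-\xi_r\|\leq\eta$, and call the components \emph{clusters}. For each cluster $I$, the function $s\mapsto1[\omega_{s+1}=i]$ is constant on $I+1$, by Lemma~\ref{lem:typical}. So, by duality, it suffices to prove that for all $\alpha$ and all clusters $I$,
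\begin{equation}\label{eq:dual}
|\alpha_0|,\ \Big|\sum_{s\in I}\alpha_{s+1}\Big|\ \leq\ \exp(O(Q^{58}))\,\|\xi_\alpha\|.
\end{equation}

Call $x\in W$ \emph{clear} if $\|x\|\leq2Q^4$ and $|\ip x{\xi_s}|\geq Q^{-22}$ for all $s<t$. For such an $x$, define $a\in\Hcal_t$ by taking either $a_0=1$ or $a_0=2$, and by setting $a_{s+1}=1$ if $\ip x{\xi_s}>0$ and $a_{s+1}=2$ otherwise.

Suppose that $Z$ is within distance $1$ of $(Q^{25}x,-Q^{25}x,0,\ldots,0)$. Then $Z+\theta^a\in K_a$, because the margins $Q^{25}|\ip x{\xi_s}|\geq Q^3$ dominate the shifts in~\eqref{eq:theta}. By Lemma~\ref{lem:normal}, it follows that $\nu_t(a)\geq\exp(-O(Q^{58}))$. Hence~\eqref{eq:phi} gives
\begin{equation}\label{eq:clear}
|\phi_\alpha(\vec a)|\leq\exp(O(Q^{58}))\,\|\xi_\alpha\|.
\end{equation}
Comparing the two choices of $a_0$ bounds $|\alpha_0|$, provided that a clear point exists.

We now find a line along which we cross the clusters separately. Let $g,g'$ be independent standard normal vectors in $W$, and put $\zeta_s=\ip{g'}{\xi_s}/\ip g{\xi_s}$. With probability $1-o(1)$, we have $\|g\|,\|g'\|\leq Q$ and $|\ip g{\xi_s}|\geq Q^{-2}$ for all $s<t$.

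Given such a $g$, let $s$ and $r$ lie in different clusters. Then $\zeta_s-\zeta_r$ is normal, with standard deviation at least $\mathrm{dist}(\xi_s,\mathbb R\xi_r)/Q=\Omega(Q^{-17})$, by~\eqref{eq:geom}. So a union bound lets us fix $g,g'$ such that, in addition, $|\zeta_s-\zeta_r|\geq2Q^{-20}$ for all such pairs. Since $Q\eta<Q^{-2}$, the sign of $\ip g{\xi_s}$ is constant on each cluster.

Fix a cluster $I$, and consider the components of $\bigcup_{s\in I}(\zeta_s-Q^{-20},\zeta_s+Q^{-20})$. They contain $\zeta_r$ only if $r\in I$, and each endpoint $\zeta$ is at distance at least $Q^{-20}$ from every $\zeta_r$. Since
\[
\ip{g'-\zeta g}{\xi_r}=(\zeta_r-\zeta)\ip g{\xi_r}\qquad\text{and}\qquad|\zeta_r|\leq Q^3,
\]
the point $g'-\zeta g$ is clear. Take $a_0=1$ throughout. Between the two ends of a component, $\phi_\alpha(\vec a)$ changes by $\pm2\sum\alpha_{s+1}$, where the sum is over those $s$ for which $\zeta_s$ lies in the component. The sign is the same for all components. Summing over the components and using~\eqref{eq:clear} proves~\eqref{eq:dual}.
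\end{proof}

\subsection{The last facet}

\begin{proof}[Proof of Proposition~\ref{prop:ties}]
For $s<t$, put $\kappa_s=\|\xi_t-\xi_s\|$. By $(\mathrm N_t)$, we have $\kappa_s^2\geq\Pp(X_s\neq X_t)\geq\rho^2$. We first find $y\in W$ with $\|y\|=O(1)$ such that
\begin{equation}\label{eq:y}
\ip y{\xi_t}=1,\qquad-\frac23\leq\ip y{\xi_s}\leq1-\frac{\kappa_s}{11Q}\quad(s<t).
\end{equation}
If $t=0$, take $y=\xi_0/\beta$. Otherwise let
\[
y'=\xi_t+\frac1{10Q}\sum_{r<t}\frac{\xi_t-\xi_r}{\kappa_r},\qquad y=\frac{y'}{\ip{y'}{\xi_t}}.
\]
Then $\|y'-\xi_t\|\leq1/10$. By~\eqref{eq:geom}, we have $\ip{y'}{\xi_s}\geq-3/5$. Also, $\ip{y'}{\xi_t-\xi_s}\geq\kappa_s/(10Q)$, since the term $r=s$ contributes this much and all other terms are non-negative. This gives~\eqref{eq:y}.

Define $z^*\in W^q$ by $z_2^*=u_2+y$ and $z_i^*=u_i$ for $i\neq2$. Suppose that
\begin{equation}\label{eq:slab}
\|z-z^*\|\leq Q^{-18}\qquad\text{and}\qquad|\ip{z_1-z_2}{\xi_t}|<\rho/(12Q).
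\end{equation}
The numbers $\ip{z_i^*}{\xi_t}$ equal $1$ for $i=1,2$ and $0$ otherwise. So the two largest coordinates of $h(z)_t$ are the first two. We claim that for each $s<t$ the unique largest coordinate of $h(z)_s$ is $\omega_{s+1}$.

If $\kappa_s>\eta$, then by~\eqref{eq:y} this holds at $z^*$ with margin at least $Q^{-17}/11$, and so it holds at $z$. If $\kappa_s\leq\eta$, then $\omega_{s+1}=\omega_{t+1}=1$. State $1$ beats each state $i\geq3$ at $z^*$ with margin $1$. Against state $2$, we have $\ip{u_1-u_2}{\xi_s-\xi_t}=0$, and therefore
\[
\ip{z_1-z_2}{\xi_s}\geq\ip{z_1-z_2}{\xi_t}+\kappa_s\Big(\frac1{11Q}-2Q^{-18}\Big)>0.
\]
This proves the claim.

These conclusions are invariant under positive scaling of $z$. Let $R=\exp(2Q^{59})\geq\|z^*\|$, and let $B$ be the ball with centre $z^*/R$ and radius $Q^{-18}/R$. For $0<w\leq\rho^{3/2}$, put
\[
B^\pm=\{z\in B:0<\pm\ip{z_1-z_2}{\xi_t}<w\}.
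\]
If $z\in B^\pm$, then $Rz$ satisfies~\eqref{eq:slab}. Hence $B^+\subset K_\omega$ and $B^-\subset K_{\omega'}$, where $\omega'$ is $\omega$ with its last entry changed to $2$. Note that $\theta^{\omega'}=\theta^\omega$.

The dimension is $O(Q)$, and the centre of $B$ lies on the hyperplane $\ip{z_1-z_2}{\xi_t}=0$. So each set $B^\pm$ has volume at least $w\exp(-O(Q^{60}))$. Since $\|\theta^\omega\|\leq Q$, the density of $Z+\theta^\omega$ on $B$ is at least $\exp(-O(Q^2))$. Thus
\[
\Pp(Z+\theta^\omega\in B^\pm)\geq w\rho^{1/3}.
\]
Now apply Lemma~\ref{lem:normal}. The choice $w=\rho^{3/2}$ gives $\nu_{t+1}(\omega),\nu_{t+1}(\omega')\geq\rho^2$, and $(\mathrm N_{t+1})$ follows by symmetry. The choice $w=d^{-\delta}$ gives the second assertion.
\end{proof}

\section{The growth of the lead on the tree}\label{sec:growth}

Let $f_t(i)$ be the probability that the root has state $i$ at time $t$ when the initial law is $\hat\pi$. Put $g_t=\min_{2\leq j\leq q}(f_t(1)-f_t(j))$.

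\begin{proposition}\label{prop:growth}
For $t\leq T$ and every $\omega$, including the case of no extra neighbour,
\[
\|\hat\nu_t^\omega-\nu_t^\omega\|_1\leq m_td^{o(1)}\qquad\text{and}\qquad g_t\geq\rho^{2t+1}\min\{m_t,d^{-\delta}\}.
\]
\end{proposition}
\begin{proof}
Differentiating the Poisson masses gives
\begin{equation}\label{eq:interp}
\E_{\mu'}F(H)-\E_\mu F(H)=d\int_0^1\sum_y(\mu'-\mu)(y)\,\psi_x(y)\,dx,
\end{equation}
where $\psi_x$ is the function $\psi$ of Lemma~\ref{lem:smooth} for the measure $(1-x)\mu+x\mu'$.

\emph{The upper bound.} Let $A_t=\max_\omega\|\hat\nu_t^\omega-\nu_t^\omega\|_1$. We claim that $A_t\leq\rho^{-3t-1}m_t$, which is clear for $t=0$. Suppose that it holds for some $t\leq T-1$. By~\eqref{eq:m} and Lemma~\ref{lem:upper}, all the measures $\nu_t^a$ and $\hat\nu_t^a$ then satisfy the hypothesis of Lemma~\ref{lem:smooth}. So~\eqref{eq:rec} and~\eqref{eq:interp} give
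\[
A_{t+1}\leq|\Hcal_{t+1}|\big(A_0+\rho^{-2}\sqrt d\,A_t\big)\leq\rho^{-3t-4}m_{t+1}.
\]
Next, apply~\eqref{eq:interp} to $F_a(H+\vec\omega)-F_a(H)$, and use the bound on second differences. For $t\geq1$ this gives
\begin{equation}\label{eq:mixed}
\big\|(\hat\nu_t^\omega-\nu_t^\omega)-(\hat\nu_t-\nu_t)\big\|_1\leq d^{o(1)}\big(A_0/\sqrt d+A_{t-1}\big)\leq m_td^{-1/2+o(1)}.
\end{equation}
For $t=0$ the left-hand side vanishes.

\emph{Replacing the bias by extra votes.} The lower bound on $g_t$ holds for $t=0$. Assume it for some $t\leq T-1$. For $j\in[q]$, put
\[
\gamma_j=f_t(1)-f_t(j)\geq0,\qquad w_j=[\one-qe_j]_t.
\]
Let $\mu^*$ be the measure that gives mass $\gamma_j/q$ to each $w_j$. Its total mass is at most $m_td^{o(1)}$. We claim that for $a\in\Hcal_t$ and $F$ with values in $[0,1]$,
\begin{equation}\label{eq:replace}
\big|\E_{\hat\nu_t^a}F(H)-\E_{\nu_t^a+\mu^*}F(H)\big|\leq m_td^{o(1)}.
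\end{equation}
We use~\eqref{eq:interp}. Fix $x$, and write $\psi=\psi_x$ and $\psi_i=\psi([e_i-e_1]_t)$. By Lemma~\ref{lem:smooth}, up to errors of at most $d^{-1+o(1)}$,
\[
\psi(\overrightarrow{bi})\approx\psi(\overrightarrow{b1})+\psi_i\quad(b\in\Hcal_{t-1}),\qquad\psi(w_j)\approx\sum_i\psi_i-q\psi_j .
\]
We integrate these against $\hat\nu_t^a-\nu_t^a$ and $\mu^*$, respectively. The errors contribute at most $m_td^{-1+o(1)}$.

The terms $\psi(\overrightarrow{b1})$ contribute at most $A_{t-1}d^{-1/2+o(1)}\leq m_td^{-1+o(1)}$. If $t=0$, then $b$ is empty and they contribute nothing, because $\pi(0)=\hat\pi(0)$. Let $\bar f$ be the average of $f_t(1),\ldots,f_t(q)$. By~\eqref{eq:mixed}, the terms $\psi_i$ contribute $\sum_i(f_t(i)-\bar f)\psi_i$, again up to $m_td^{-1+o(1)}$. The measure $\mu^*$ contributes
\[
\sum_i\Big(\frac1q\sum_j\gamma_j-\gamma_i\Big)\psi_i=\sum_i(f_t(i)-\bar f)\psi_i .
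\]
The main terms cancel, and~\eqref{eq:replace} follows.

Let $Y\in\mathbb R^q$ be the vector of scores at the root at time $t$, in the tree with initial law $\pi$. It is exchangeable. Let $N_j\sim\Po(d\gamma_j/q)$ be independent of one another and of $Y$; thus $N_1=0$. Summing~\eqref{eq:replace} over $a$ with $F=F_{ai}$, we find that
\[
\Big|f_{t+1}(i)-\Pp\Big(\win\Big(Y-q\sum_jN_je_j\Big)=i\Big)\Big|\leq m_td^{o(1)}.
\]
Put $\Phi(l)=\Pp(\win(Y+lqe_2)=1)$, so that $\Phi(0)-\Phi(l)=\Pp(\win(Y)=1,\ Y(1)-Y(2)<lq)$. Lemma~\ref{lem:exchange}, applied given the $N_j$, yields
\begin{equation}\label{eq:gap}
f_{t+1}(1)-f_{t+1}(j)\geq\E[\Phi(0)-\Phi(N_j)]-m_td^{o(1)}.
\end{equation}

\emph{The gain in one round.} We have $\Phi(l)=\sum_{a\in\Hcal_t}\pi(a_0)\E_{\nu_t^a}F_{a1}(H-lw_2)$. By Lemma~\ref{lem:smooth}, the second differences of $\Phi$ are at most $d^{-1+o(1)}$ in absolute value. Let $J=\lceil d^{1/2-\delta}\rceil$. Proposition~\ref{prop:ties} gives $\Phi(0)-\Phi(J)\geq\rho d^{-\delta}$.

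So the first $J$ decrements of $\Phi$ have average at least $\rho/(2\sqrt d)$, and they differ from one another by at most $d^{-1/2-\delta+o(1)}$. Each of them is therefore at least $\rho/(3\sqrt d)$. As $\Phi$ is non-increasing, $\Phi(0)-\Phi(l)\geq\rho\min\{l,J\}/(3\sqrt d)$ for all $l\geq0$.

A Poisson variable $N$ satisfies $\E\min\{N,J\}=\Omega(\min\{\E N,J\})$. Thus~\eqref{eq:gap} gives
\[
g_{t+1}\geq\Omega(\rho)\min\{\sqrt d\,g_t,d^{-\delta}\}-m_td^{o(1)}.
\]
By~\eqref{eq:m}, we have $g_t\geq\rho^{2t+1}m_t$ and $m_t=O(d^{-1/2+2\delta})\min\{m_{t+1},d^{-\delta}\}$. So the last term is negligible, and the induction is complete.
\end{proof}

\section{The configuration after $T$ rounds}\label{sec:graph}

Our aim in this section is the following result.

\begin{proposition}\label{prop:graph}
A.a.s.\ $|n_i(t)-nf_t(i)|\leq nm_td^{-1/5}$ for all $2\leq t\leq T$ and $i\in[q]$.
\end{proposition}

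We first prove such a bound for a multigraph, with a very small failure probability. We then pay for the removal of the multiple edges.

\subsection{A likelihood ratio}

For each ordered pair $(u,v)$ of vertices, including $u=v$, place $\Po(p'/2)$ arcs from $u$ to $v$, independently. Call this multigraph $\vec G$. Its underlying simple graph $G$ is distributed as $G(n,p)$. We run the dynamics on $\vec G$ from $S_0$, ignoring directions and counting neighbours with multiplicity. A loop counts twice.

Let $X_v$ be the history of $v$. Let $N_v^+(b)$ and $N_v^-(b)$ count the arcs out of $v$ and into $v$ whose other end has history $b\in\Hcal_t$. Let $\Dcal_t$ consist of these numbers and of the histories up to time $t$. For $a,b\in\Hcal_t$, let $M_{ab}$ be the number of arcs from history $a$ to history $b$, and put
\[
\ell_t(a,b)=\frac{nd}2\,\hat\nu_t^a(b)\hat\nu_t^b(a),\qquad\Lambda_t=\prod_{a,b\in\Hcal_t}\Po\big(\ell_t(a,b);M_{ab}\big)^{-1}.
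\]
We compare this with a law $\Qq$ under which the vertices are the roots of independent trees with initial law $\hat\pi$. The root $v$ starts in state $S_0(v)$, and each edge at a root is oriented at random. Then $X_v$, $N_v^\pm$ and $\Dcal_t$ are also defined under $\Qq$.

\begin{lemma}\label{lem:ratio}
If an event $\mathcal A$ is determined by $\Dcal_t$ and $S_{t+1}$, then $\Pp(\mathcal A,\ \Lambda_t\leq e^y)\leq e^y\,\Qq(\mathcal A)$.
\end{lemma}
\begin{proof}
Fix a value of $\Dcal_t$ that can occur in $\vec G$. By induction on time, it occurs exactly when two conditions hold. First, $\vec G$ has the prescribed degrees with respect to the prescribed partition into histories. Second, the tie-breakers make every update consistent. Write
\[
P_0=\prod_vF_{X_v}\Big(\sum_b\big(N_v^+(b)+N_v^-(b)\big)\vec b\Big)\Big/\prod_{v,b,\pm}N_v^\pm(b)!\,.
\]
The number of arcs from one part to another is Poisson, and their tails and heads are independent and uniform. So the probability of the value under $\Pp$ is
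\[
P_0\,e^{-nd/2}\prod_{a,b}(p'/2)^{M_{ab}}M_{ab}!\,.
\]
By~\eqref{eq:joint}, its probability under $\Qq$ is
\[
P_0\,e^{-nd}\prod_{a,b}\big(d^2\hat\nu_t^a(b)\hat\nu_t^b(a)/4\big)^{M_{ab}}.
\]
Since $\sum_{a,b}\ell_t(a,b)=nd/2$, the ratio of the two is $\Lambda_t$. Given $\Dcal_t$, the configuration $S_{t+1}$ has the same law in both models.
\end{proof}

For $a\in\Hcal_{t+1}$ and $b\in\Hcal_t$, put
\[
R_{ab}^\pm=\sum_{v:X_v=a}N_v^\pm(b),\qquad\ell(a,b)=\sum_j\ell_{t+1}(a,bj),\qquad\Sigma_t=\prod_{a,b,\pm}\Po\big(\ell(a,b);R_{ab}^\pm\big).
\]
The numbers $R_{ab}^\pm$ are determined by $\Dcal_t$ and $S_{t+1}$. By~\eqref{eq:mecke}, they have mean $\ell(a,b)$ under $\Qq$.

\begin{lemma}\label{lem:table}
If the maximum degree is at most $2d$, then $\E[\Lambda_{t+1}\mid\Dcal_t,S_{t+1}]\leq\exp(d^{o(1)})/\Sigma_t$.
\end{lemma}
\begin{proof}
Condition on $\Dcal_t$ and $S_{t+1}$. For each $a,b\in\Hcal_t$, the tails and heads of the arcs from $a$ to $b$ are matched uniformly at random, independently for different pairs. So the table $(M_{ai,bj})_{i,j}$ has the hypergeometric law with row sums $R^+_{ai,b}$ and column sums $R^-_{bj,a}$.

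Now $\ell_{t+1}(ai,bj)=\frac{nd}2\hat\nu^a_{t+1}(bj)\hat\nu^b_{t+1}(ai)$ is a function of $i$ times a function of $j$. Hence the same law arises from independent Poisson entries with these means, conditioned on the row and column sums. In this Poisson table, the row sums and the column sums are independent given the total. So the probability of the conditioning event is at least the product of their separate probabilities. Over all tables, this product is $\Sigma_t$.

It follows that each possible family of tables has conditional probability at most $1/(\Lambda_{t+1}\Sigma_t)$. There are at most $(2nd+1)^{|\Hcal_{t+1}|^2}=\exp(d^{o(1)})$ such families.
\end{proof}

\subsection{Concentration in the multigraph}

Put
\[
D=100|\Hcal_T|^2,\qquad y_t=D^td^{\,t+1/2+5\delta},\qquad L=d^{3\delta},\qquad n_*=nd^{-1/2+4\delta}.
\]
Note that $D^T=d^{o(1)}$. Let $\mathcal E$ be the event that $\vec G$ has maximum degree at most $2d$ and that $|R_{ab}^\pm-\ell(a,b)|\leq\sqrt n\,d^{5/4+2\delta}$ for all $a\in\Hcal_1$ and $b\in\Hcal_0$.

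\begin{lemma}\label{lem:multi}
Except with probability $e^{-y_1/3}$, either $\mathcal E$ fails or the following hold in $\vec G$ for all $1\leq t\leq T-1$:
\begin{enumerate}[(a)]
\item $|n_i(t+1)-nf_{t+1}(i)|\leq\sqrt{ny_t}$ for all $i\in[q]$;
\item at most $\max\{n_*,2y_t\}$ vertices are $2L$-close at time $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
We show by induction that, on $\mathcal E$, we have $\Sigma_{t-1}\geq e^{-y_t/4}$ and $\Lambda_t\leq e^{y_t}$, apart from exceptional events whose probabilities we bound as we go. By Lemma~\ref{lem:table} and Markov's inequality, the first bound implies the second, except with probability $e^{-y_t/2}$.

For $a\in\Hcal_1$ and $b\in\Hcal_0$, we have $\ell(a,b)=\frac{nd}2\hat\pi(b)\hat\nu_1^b(a)$. This is $\Omega(nd)$, because $\hat\nu_1^b(a)=\pi(a_0)/q+o(1)$ by Lemma~\ref{lem:upper} and Proposition~\ref{prop:growth}. So $\mathcal E$ and~\eqref{eq:stirling} give $-\log\Sigma_0=O(d^{3/2+4\delta})\leq y_1/4$.

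Now let $t\geq1$, $a\in\Hcal_{t+1}$ and $b\in\Hcal_t$. Omit from $R_{ab}^\pm$ the vertices of degree greater than $2d$. On $\mathcal E$ this changes nothing. Under $\Qq$, it leaves a sum of independent variables in $[0,2d]$, whose mean $\ell'$ satisfies $\ell(a,b)-1\leq\ell'\leq\ell(a,b)$. Note that $\kl(x,\ell(a,b))\leq\kl(x,\ell')+1$ for all $x$. So by~\eqref{eq:chernoff} and Lemma~\ref{lem:ratio},
\[
\Pp\big(\mathcal E,\ \Lambda_t\leq e^{y_t},\ \kl(R_{ab}^\pm,\ell(a,b))>4dy_t+1\big)\leq2e^{-y_t}.
\]
If none of these events occurs, then~\eqref{eq:stirling} gives $-\log\Sigma_t\leq10|\Hcal_T|^2dy_t\leq y_{t+1}/4$. This completes the induction.

Under $\Qq$, assertion (a) fails with probability at most $2qe^{-2y_t}$. The proof of~\eqref{eq:crude} also applies to $\hat\nu_t$, by Proposition~\ref{prop:growth}. So under $\Qq$ the expected number of $2L$-close vertices is at most $nLd^{-1/2+o(1)}=o(n_*)$, and (b) fails with probability at most $e^{-2y_t}$. Lemma~\ref{lem:ratio} and a union bound over all the exceptional events finish the proof.
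\end{proof}

\subsection{Removing the multiple edges}

\begin{proof}[Proof of Proposition~\ref{prop:graph}]
We use the same tie-breakers on $G$ and on $\vec G$. Let $C_s$ be the set of vertices that are $L$-close at time $s$ in $G$. Let $\mathcal G$ be the event that $G$ has maximum degree at most $3d/2$, that $|C_0|\leq n_*$, and that
\begin{equation}\label{eq:base}
\Big|\sum_{v:X_v=a}N_v(b)-2\ell(a,b)\Big|\leq\sqrt n\,d^{5/4+\delta}\qquad(a\in\Hcal_1,\ b\in\Hcal_0).
\end{equation}
Here $X_v$ is the history of $v$ in $G$, and $N_v(b)$ counts its neighbours in $G$ with initial state $b$. In Appendix~\ref{app} we show that $\mathcal G$ holds a.a.s.

For $1\leq t\leq T-1$, say that $t$ \emph{succeeds} if the assertion of the proposition holds at time $t+1$ and, in case $t\leq T-2$, also $|C_t|\leq n_*$. Let $\mathcal B_t$ be the event that $\mathcal G$ holds, that $|C_s|\leq n_*$ for all $s<t$, and that $t$ does not succeed. It suffices to show that $\Pp(\mathcal B_t)\leq e^{-y_1/4}$.

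Fix $G$ and tie-breakers for which $\mathcal B_t$ holds. We obtain $\vec G$ by orienting each edge at random and adding \emph{surplus} arcs, namely repeated arcs and loops. The numbers of surplus arcs on the edges, and of loops at the vertices, are independent. Each is stochastically dominated by $\Po(p')$. So the probability that no surplus arc meets $\bigcup_{s<t}C_s$ is at least
\[
\exp(-2dp'Tn_*)\geq\exp\big(-d^{3/2+4\delta+o(1)}\big).
\]
Recall that $dp'=O(d^{2\delta})$. Given the event just described, Chernoff bounds show that the following hold with probability at least $1/2$:
\begin{itemize}
\item every vertex has surplus degree at most $L/2$;
\item there are at most $2d^2$ surplus arcs;
\item the random orientation splits each sum in~\eqref{eq:base} in half, up to an error $\sqrt{nd}\log n$.
\end{itemize}

Suppose that all this happens. At a time $s<t$, a vertex of $C_s$ has no surplus arcs, and any other vertex has too few to change its decision. So the processes on $G$ and $\vec G$ agree up to time $t$. Since $d^2=O(\sqrt n\,d^{1+\delta})$, the event $\mathcal E$ holds.

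Suppose further that (a) and (b) of Lemma~\ref{lem:multi} hold. Every vertex of $C_t$ is $2L$-close in $\vec G$, so $|C_t|\leq\max\{n_*,2y_t\}$. We have $d^T=nm_T^2=O(nd^{2\delta})$. Hence this maximum equals $n_*$ if $t\leq T-2$, and it is at most $nd^{-1/2+8\delta}$ in any case.

At time $t+1$, the two processes differ only at vertices of $C_t$ that meet a surplus arc. The number of these is at most
\[
\min\{4d^2,\ nd^{-1/2+8\delta}\}\leq2\sqrt n\,d^{3/4+4\delta}\leq2nm_{t+1}d^{-1/4+4\delta}.
\]
Also, $\sqrt{ny_t}\leq nm_{t+1}d^{-1/4+3\delta}$. As $\delta\leq1/100$, it follows that $t$ succeeds, a contradiction.

So the exceptional event of Lemma~\ref{lem:multi} must occur. We conclude that
\[
\Pp(\mathcal B_t)\cdot\tfrac12\exp\big(-d^{3/2+4\delta+o(1)}\big)\leq e^{-y_1/3}.
\]
Since $y_1\geq d^{3/2+5\delta}$, the required bound follows.
\end{proof}

\section{After the first $T$ rounds}\label{sec:end}

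\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $1\leq t\leq\tau-\eps$, then $t\leq T$ and $m_t=O(d^{-\eps/2})$. So (i) follows from Lemma~\ref{lem:first} for $t=1$, and from Propositions~\ref{prop:growth} and~\ref{prop:graph} for $t\geq2$.

By~\eqref{eq:m}, we have $m_T=O(d^{2\delta})\min\{m_T,d^{-\delta}\}$. So the same three results show that a.a.s.
\[
n_1(T)-n_j(T)\geq gn\quad\text{for all }j\neq1,\qquad\text{where }g=d^{o(1)}\min\{m_T,d^{-\delta}\}.
\]
Let $A$ be the adjacency matrix of $G(n,p)$, and let $E$ be the matrix with entries $A_{uv}-p$. By Theorem~\ref{thm:spectral} and the Chernoff bound, a.a.s.\ $\|E\|=O(\sqrt d)$ and all degrees are at least $0.9d$. Let $B_t$ be the set of vertices that are not in state $1$ at time $t$.

For $j\neq1$, let $x_j$ be the vector that equals $1$ on $S_T^{-1}(1)$, $-1$ on $S_T^{-1}(j)$, and $0$ elsewhere. If $v\in B_{T+1}$, then $(Ax_j)_v\leq0$ for some $j$, and so $(Ex_j)_v\leq-npg$. Since $\|Ex_j\|^2=O(dn)$,
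\begin{equation}\label{eq:jump}
|B_{T+1}|=O\Big(\frac n{dg^2}\Big).
\end{equation}
By~\eqref{eq:m}, this is at most $nd^{-2\delta+o(1)}$, and also at most $n^2d^{-T-1+4\delta+o(1)}$.

Now suppose that $|B_t|\leq n/10$. A vertex $v\in B_{t+1}$ has at least half of its neighbours in $B_t$, so $(E1_{B_t})_v\geq d/3$. Hence
\begin{equation}\label{eq:contract}
|B_{t+1}|=O(|B_t|/d).
\end{equation}
Every integer $t\geq\tau+\eps$ is at least $T+1$, which proves (ii). Iterating~\eqref{eq:contract} gives $|B_t|\leq n^2d^{-t+4\delta+o(1)}$ for $T+1\leq t\leq2\tau+2$. This is less than $1$ once $t\geq2\tau+5\delta$. Unanimity persists, so (iii) follows.
\end{proof}

\begin{remark}\label{rem:three}
If $np\gg n^{2/3}$, then $T=1$, and Lemma~\ref{lem:first} allows $g=\Omega(\sqrt p)$. Then~\eqref{eq:jump} and~\eqref{eq:contract} give $|B_3|=O(n^2/d^3)=o(1)$. This is the theorem of~\cite{CF}, without the assumption that $\limsup p<1$.
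\end{remark}

\section{Conclusions and open questions}

We have shown that the initial plurality wins on $G(n,p)$ for a range of subpolynomial degrees and for any fixed number of states. We have also located the round in which almost all vertices come to agree.

The gap between the two ranges in Theorem~\ref{thm:main} comes only from Lemma~\ref{lem:upper}. If the factor $q^t$ in~\eqref{eq:crude} could be replaced by a polynomial in $t$ for $q\geq3$, our proof would cover $np\geq\exp((\log n)^{1-c})$ for all $k$, with some $c>0$. We have not been able to do this without monotonicity.

The main open problem is the range below that, and in particular the conjecture of~\cite{BCOTT}. For polylogarithmic degrees, an argument like ours would need the probability of a tie in round $t$ to be at least $t^{-O(1)}/\sqrt d$. It would also have to avoid summing over all histories. Finally, we expect that $2\tau$ in part (iii) can be replaced by $\tau+O(1)$.

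\appendix
\section{A second moment calculation}\label{app}

We show that the event $\mathcal G$ holds a.a.s. The bound on the degrees follows from the Chernoff bound. We have $\E|C_0|=O(nL/\sqrt d)=o(n_*)$, so Markov's inequality handles $C_0$. It remains to prove~\eqref{eq:base}. Fix $a\in\Hcal_1$ and $b\in\Hcal_0$, and let $Y=\sum_{v:X_v=a}N_v(b)$.

\emph{The mean.} We have $\E Y=p\sum_{u\neq v}\E F_a(H^{uv}+e_b)$. Here the sum is over pairs with $S_0(v)=a_0$ and $S_0(u)=b$, and $H^{uv}$ counts by state the neighbours of $v$ other than $u$. The total variation distance between $\mathrm{Bin}(m,p)$ and $\Po(mp)$ is at most $p$ (see~\cite{BH}). So at a cost of $O(p)$ we may replace $H^{uv}$ by a vector $H$ with independent coordinates of law $\Po(x\hat\pi(i))$, where $x=np$.

We now increase $x$ to $d=np'$. Put $F(h)=F_a(h+e_b)$ and $\psi(y)=\E[F(H+y)-F(H)]$. The derivative of $\E F(H)$ with respect to $x$ is $\sum_{i\in[q]}\hat\pi(i)\psi(e_i)$. As in the proof of Lemma~\ref{lem:smooth},
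\[
\psi(e_i)=O(d^{-1/2}),\qquad\sum_i\psi(e_i)=\psi(\one)+O(1/d).
\]
Moreover, $\psi(\one)=0$, because adding a vote for every state changes no decision. Since $\hat\pi(i)=\beta/q+O(n^{-1/2})$, the derivative is $O(1/d)$. As $np'-np=O(dp)$, the total change is $O(p)$. By~\eqref{eq:rec},
\[
\E Y=nd\,\hat\pi(b)\hat\nu_1^b(a)+O(d^2)=2\ell(a,b)+O\big(\sqrt n\,d^{1+\delta}\big).
\]

\emph{The variance.} Resampling the indicator of an edge $uv$ changes it with probability at most $2p$. The contribution of $v$ to $Y$ then changes by at most $1$, unless $v$ is $1$-close without that edge. In that case it changes by at most $\deg(v)+1$. This case has probability $O(d^{-1/2})$, and $\deg(v)\leq2d$ except with probability $e^{-\Omega(d)}$. So each pair $uv$ contributes $O(pd^{3/2})$ to the Efron--Stein bound. Likewise, the tie-breakers of each vertex contribute $O(d^{3/2})$. Hence $\mathrm{Var}(Y)=O(nd^{5/2})$, and Chebyshev's inequality gives~\eqref{eq:base}.

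\end{document}
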